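\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Opposite Bends on a Paper Moebius Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R.~E.~Schwartz's theorem, conjectured by
Halpern and Weaver, that the aspect ratio of a smooth embedded paper
Moebius band exceeds $\sqrt 3$. By the Intermediate Value Theorem,
some two rulings half way around the band from each other are coplanar.
By the parallelogram law, they cross if the aspect ratio is at most
$\sqrt 3$. The proof needs no $T$-pattern, no two-dimensional
Borsuk-Ulam Theorem, and no optimization. The same inequalities also
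recover Schwartz's description of the limiting shape.
\end{abstract}

\section{Introduction}

\subsection{The Triangular Moebius Band}
\label{triangular}

A strip of paper of width $1$ cannot be closed up into a Moebius band
if it is too short. The following example sits at the threshold.
On the edges of the infinite strip $S=\R\times[-1/2,1/2]$, mark the points
$$p_k=\left(\frac{2k-1}{2\sqrt 3},\ \frac{(-1)^k}{2}\right),
\qquad k\in\Z.$$
The triangles $p_kp_{k+1}p_{k+2}$ are equilateral, of side $2/\sqrt 3$,
and they tile $S$. Fold along the zigzag so that all the tiles land on a
single triangle. The folding map $f_\triangle:S\to\R^3$ sends $p_k$ and
$p_{k+3}$ to the same vertex, and so
$f_\triangle(x+\sqrt 3,-y)=f_\triangle(x,y)$. In other words, it closes
up a strip of length $\sqrt 3$ with a twist. This is the
{\it triangular Moebius band\/}. It is neither smooth nor embedded, but
it is a limit of bands which are both.

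\subsection{The Minimum Aspect Ratio Question}

It is convenient to work on the universal cover of the band.

\medskip\noindent
{\bf Definition:\/}
Let $G(x,y)=(x+\lambda,-y)$. A {\it smooth paper Moebius band of aspect
ratio $\lambda$\/} is a $C^\infty$ map $f:S\to\R^3$ such that
$f\circ G=f$ and the partial derivatives $f_x,f_y$ are everywhere
orthonormal. It is {\it embedded\/} if it is injective on the quotient
$S/G$.

\medskip
The quotient is a $1\times\lambda$ rectangle whose sides of length $1$
are glued with a flip, so this agrees with the definition in [{\bf S1}].

The study of these surfaces goes back to Sadowsky [{\bf Sa}], and
Wunderlich [{\bf W}] asked how small $\lambda$ can be. Halpern and Weaver
[{\bf HW}] showed that the infimum for embedded bands lies in
$(\pi/2,\sqrt 3]$, and conjectured that $\lambda>\sqrt 3$ always holds.
Fuchs and Tabachnikov [{\bf FT}, Chapter 14] give an exposition of the
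problem. Schwartz [{\bf S1}] proved the conjecture in 2023.

\subsection{Results}

The purpose of this paper is to give a simpler proof of Schwartz's theorem.

\begin{theorem}[Main]
Every smooth embedded paper Moebius band satisfies $\lambda>\sqrt 3$.
\end{theorem}

The second theorem of [{\bf S1}] comes out as a by-product.

\begin{theorem}[Triangular Limit]
If $f_n$ are smooth embedded paper Moebius bands with
$\lambda_n\to\sqrt 3$ then, after composition with isometries of $S$ and
$\R^3$, they converge to $f_\triangle$ uniformly on compact sets.
\end{theorem}

\noindent
{\bf Outline of the Proofs:\/}
It is classical that a paper Moebius band is swept out by a continuous
family of straight segments $B_x$, where $B_x$ has its midpoint at
$f(x,0)$ and its ends on the boundary. Following [{\bf S1}], we call
these segments {\it bends\/}. We construct them from scratch in
\S\ref{bends}. Say that $B_x$ and $B_{x+\lambda/2}$ are {\it opposite\/}.
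In \S\ref{proofC} we prove

\begin{lemma}[C]
Every smooth paper Moebius band has a pair of coplanar opposite bends.
\end{lemma}

The reason is that the determinant which tests for coplanarity changes
sign when the two bends trade places. In \S\ref{proofX} we prove

\begin{lemma}[X]
If $\lambda\le\sqrt 3$, any two coplanar opposite bends meet at a point
interior to both.
\end{lemma}

Here the ends of the two bends cut the boundary into four arcs. We bound
each chord by its arc and add the squares. The midpoints of the bends turn
out to be too close together for the bends to miss each other.

On an embedded band, opposite bends share no interior point. So Lemmas C
and X give the Main Theorem. We deduce the Triangular Limit Theorem in
\S\ref{limit}.

\subsection{Earlier Work and Context}

The proof in [{\bf S1}] finds a {\it $T$-pattern\/}: two disjoint bends
which are coplanar and perpendicular. These are two conditions, and
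Schwartz meets them by compactifying the space of pairs of bends to a
$2$-sphere and applying the Borsuk-Ulam Theorem, or a winding number
argument. He then puts the $T$-pattern in a normal position, estimates the
boundary with a reflection argument, and minimizes the larger of two
functions. The elementary account [{\bf S2}], the quantitative version
[{\bf S3}], and the solution outlined for a piecewise affine variant in
[{\bf ASWW}, \S 3.2] all go through $T$-patterns. I know of no earlier
proof which avoids them.

Two ideas here are Schwartz's: to find a coplanar pair of bends from the
oddness of a triple product, and to compare the four boundary arcs with
their chords. The determinant in Lemma C is, up to a nonzero factor, his
function $h$ restricted to opposite pairs. What is new is to ask for
opposite bends in place of perpendicular ones, and the proof in Lemma X
that this suffices. Our use of the parallelogram law is the computation
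behind Euler's identity for quadrilaterals.

The material in \S\ref{bends} is known, and is included to keep the paper
self-contained. For the rulings of a flat surface see Hartman and
Nirenberg [{\bf HN}] and Massey [{\bf Ma}]. The device of showing that a
reciprocal curvature is affine along a ruling is in [{\bf Ma}]. For the
interpolation across flat regions see [{\bf S1}] and [{\bf S4}].

In \S\ref{discuss} we comment on why the argument works.

\section{Proofs of the Results}

\subsection{Existence of the Bends}
\label{bends}

Let $f$ be a smooth paper Moebius band. Each curve $x\mapsto f(x,y)$ is
periodic and has unit speed. Hence
\begin{equation}
\label{notstraight}
f_{xx}\ \mbox{does not vanish identically on any horizontal line of } S.
\end{equation}

\begin{proposition}
\label{ruled}
There is a $2$-Lipschitz function $t:\R\to\R$, with $t(x+\lambda)=-t(x)$,
such that $f$ is affine on each of the segments
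$$\sigma_x(y)=(x+y\,t(x),\ y),\qquad |y|\le 1/2.$$
\end{proposition}

\startproof
The metric is Euclidean, so $(f_{xx},f_{xy},f_{yy})=(L\nu,M\nu,N\nu)$, where
$\nu=f_x\times f_y$, and the Gauss and Codazzi equations read
$$LN=M^2,\qquad L_y=M_x,\qquad M_y=N_x.$$
On the open subset $U=\{L\ne 0\}$ of $S$, write $M=-sL$, so that $N=s^2L$.
The Codazzi equations become $L_y+(sL)_x=0$ and $s_y+ss_x=0$. Let a prime
denote the derivative along the vector field $(s,1)$. These two equations,
and the $x$-derivative of the second, give
$$s'=0,\qquad (1/L)'=s_x/L,\qquad (s_x)'=-s_x^2.$$
Therefore
$$(1/L)''=0,\qquad f''=(s^2L+2sM+N)\nu=0.$$
So each integral curve of $(s,1)$ is a straight segment on which $f$ and
$1/L$ are affine. In particular $L$ stays away from $0$ along it, and so it
runs inside $U$ from one edge of $S$ to the other. Thus $U$ is a disjoint
union of such segments. They are the segments $\sigma_x$ with
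$x\in A=\{x:(x,0)\in U\}$ and $t(x)=s(x,0)$.

The set $A$ is nonempty by (\ref{notstraight}). Since $f\circ G=f$, we have
$A+\lambda=A$ and $t(x+\lambda)=-t(x)$ on $A$. Since the segments are
disjoint, $t$ is $2$-Lipschitz on $A$. Extend $t$ continuously to
$\overline A$, and then linearly across each component $(a,b)$ of
$\R-\overline A$. The extension is still $2$-Lipschitz and satisfies
$t(x+\lambda)=-t(x)$. By continuity, $f$ is affine on $\sigma_x$ for
$x\in\overline A$.

By the Lipschitz bound, no $\sigma_x$ with $x\in A$ enters the open region
between $\sigma_a$ and $\sigma_b$. So $f_{xx}=0$ there. For
$x=(1-r)a+rb$ with $0<r<1$, this gives
$$f(\sigma_x(y))=(1-r)f(\sigma_a(y))+rf(\sigma_b(y)),$$
which is affine in $y$.
\endproof

The bend $B_x$ is the image of $\sigma_x$. Put $c(x)=f(x,0)$ and
$v(x)=t(x)f_x(x,0)+f_y(x,0)$. These are continuous, and
\begin{equation}
\label{data}
\begin{gathered}
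f(\sigma_x(y))=c(x)+y\,v(x),\qquad |v(x)|^2=1+t(x)^2,\\
c(x+\lambda)=c(x),\qquad v(x+\lambda)=-v(x).
\end{gathered}
\end{equation}
For $|y|<1/2$ the function $x\mapsto x+y\,t(x)$ is strictly increasing, so
distinct segments $\sigma_x$ have disjoint interiors. Also, $G$ carries
$\sigma_x$ onto $\sigma_{x+\lambda}$. Hence, if $f$ is embedded, opposite
bends have no common interior point.

\subsection{Proof of Lemma C}
\label{proofC}

Define
\begin{equation}
\label{VWD}
V=v(x),\qquad W=v(x+\lambda/2),\qquad D=2\big(c(x+\lambda/2)-c(x)\big).
\end{equation}
The bends $B_x$ and $B_{x+\lambda/2}$ are coplanar exactly when
$\det(V,W,D)=0$. Replacing $x$ by $x+\lambda/2$ turns $(V,W,D)$ into
$(W,-V,-D)$, and so reverses the sign of the determinant. By the
Intermediate Value Theorem, the determinant vanishes for some $x$.
This proves Lemma C.

\subsection{Proof of Lemma X}
\label{proofX}

Keep the notation (\ref{VWD}), and put
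$$t=t(x),\qquad u=t(x+\lambda/2),\qquad e=V\cdot W-tu.$$
Expanding, with $|V|^2=1+t^2$ and $|W|^2=1+u^2$, we have for all real
$\alpha,\beta$
\begin{equation}
\label{gram}
|\alpha V+\beta W|^2=\alpha^2+\beta^2+2e\alpha\beta+(\alpha t+\beta u)^2.
\end{equation}

\noindent
{\bf The Midpoints are Close:\/}
Between $\sigma_x$ and $\sigma_{x+\lambda/2}$, the two edges of $S$ have
lengths $\frac12(\lambda\pm(u-t))$. Their images are arcs with chords
$\frac12(D\pm(W-V))$. Between $\sigma_{x+\lambda/2}$ and
$\sigma_{x+\lambda}$ the same holds with $(V,W,D,t,u)$ replaced by
$(W,-V,-D,u,-t)$. A chord is no longer than its arc, so
\begin{equation}
\label{chords}
|D\pm(W-V)|\le\lambda\pm(u-t),\qquad |D\pm(W+V)|\le\lambda\mp(u+t).
\end{equation}
The four arcs make up the whole boundary of the band. By
(\ref{notstraight}) they are not all straight, so at least one of these four
inequalities is strict.

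Square and add the inequalities in each pair. The parallelogram law gives
$|D|^2+|W\mp V|^2\le\lambda^2+(u\mp t)^2$. By (\ref{gram}), this says
\begin{equation}
\label{key}
|D|^2+2-2e\le\lambda^2,\qquad |D|^2+2+2e\le\lambda^2,
\end{equation}
and again at least one inequality is strict. Now suppose $\lambda^2\le 3$.
Then $|D|^2\le 1-2|e|$, with strict inequality if $e=0$. Whatever the value
of $e$, we get
\begin{equation}
\label{close}
|D|^2<1-|e|.
\end{equation}

\noindent
{\bf The Bends Cross:\/}
By (\ref{gram}),
\begin{equation}
\label{lower}
|\alpha V+\beta W|^2\ge(1-|e|)(\alpha^2+\beta^2).
\end{equation}
Since $1-|e|>0$ by (\ref{close}), the vectors $V$ and $W$ are independent.
As the bends are coplanar, we can write $D=\alpha V+\beta W$. Comparing
(\ref{close}) with (\ref{lower}) gives $\alpha^2+\beta^2<1$. Hence
$$c(x)+\frac{\alpha}{2}V=c(x+\lambda/2)-\frac{\beta}{2}W$$
is an interior point of both bends. This proves Lemma X, and the proof of
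the Main Theorem is complete.

\subsection{Proof of the Triangular Limit Theorem}
\label{limit}

For each $f_n$ choose coplanar opposite bends. We use the notation above and
suppress the index $n$. Equations (\ref{gram})--(\ref{key}) and
(\ref{lower}) hold for any $\lambda$. For large $n$, (\ref{key}) gives
$|e|<1$, and so $D=\alpha V+\beta W$ as before. The bends share no interior
point, so $\max(|\alpha|,|\beta|)\ge 1$. Replacing $x$ by $x+\lambda/2$
turns $(\alpha,\beta)$ into $(-\beta,\alpha)$, so we may assume
$\beta\ge 1$. Translate $S$ and $\R^3$ so that $x=0$ and $c(0)=0$.

\medskip\noindent
{\bf The Two Bends:\/}
By (\ref{gram}) and (\ref{key}),
$$1+|e|\ \le\ (1-|e|)(\alpha^2+\beta^2)+(\alpha t+\beta u)^2+2|e|
\ \le\ \lambda^2-2\ \to\ 1.$$
Thus $e\to 0$, $\alpha\to 0$, $\beta\to 1$ and $\alpha t+\beta u\to 0$.
Proposition \ref{ruled} gives $|t|\le\lambda$, so also $u\to 0$.

The maps $f_n$ are $1$-Lipschitz. Hence any subsequence has a further
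subsequence on which $t,V,W$ converge and $f_n$ converges, uniformly on
compact sets, to a $1$-Lipschitz map $f$. This map satisfies
$f(x+\sqrt 3,-y)=f(x,y)$. In the limit $D=W$, $|W|=1$ and $V\cdot W=0$, and
two of the inequalities (\ref{chords}) become
$$\sqrt{1+t^2}\le\sqrt 3+t,\qquad \sqrt{5+t^2}\le\sqrt 3-t.$$
Squaring these, we find $t=-1/\sqrt 3$.

\medskip\noindent
{\bf The Whole Map:\/}
In the limit, the ends of $\sigma_0$ and the top end of
$\sigma_{\lambda/2}$ are the points $p_0,p_1,p_2$ of \S\ref{triangular}.
Their images $V/2,-V/2,W$ form an equilateral triangle of side $2/\sqrt 3$.
Since $f(p_{k+3})=f(p_k)$, the map $f$ preserves the distances between the
vertices of every tile. A $1$-Lipschitz map which preserves the distance
between two points is affine on the segment joining them. Apply this first
to the sides of a tile, and then to the segments from a vertex to the
opposite side. We see that $f$ is affine on each tile, so $f=f_\triangle$ up
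to an isometry of $\R^3$. As the subsequence was arbitrary, the theorem
follows.

\section{Discussion}
\label{discuss}

\subsection{Where the 3 Comes From}

Averaging the two inequalities in (\ref{key}) gives
$\lambda^2\ge 1+1+|D|^2$. Each of the two bends contributes a $1$, the
square of the width of the paper. The third $1$ is the cost of keeping the
bends from crossing. On the triangular Moebius band, a side of the triangle
and the altitude which meets it are opposite bends. For this pair $e=0$ and
$|D|=1$, all four boundary arcs are straight, and the two bends just touch.

\subsection{Why No Right Angle is Needed}

Disjoint coplanar segments can have nearby midpoints if they are nearly
parallel, and a $T$-pattern rules this out by prescribing the angle. For
opposite bends the boundary controls the angle by itself. Think of $(V,t)$
and $(W,u)$ as unit vectors in the Minkowski space $\R^{3,1}$. Then $e$ is
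their inner product. A nonzero value of $e$ weakens the lower bound
(\ref{lower}) by the factor $1-|e|$, but it strengthens the upper bound on
$|D|^2$ by the factor $1-2|e|$. The gain outweighs the loss, so only
coplanarity has to be arranged, and one parameter is enough for that.

\section{References}

\noindent
[{\bf ASWW}] M. Abouzaid, N. Srivastava, R. Ward, L. Williams,
{\it First Proof Second Batch\/}, arXiv:2606.18119 (2026).
Problem 2 is by R. E. Schwartz.
\vskip 6pt\noindent
[{\bf FT}] D. Fuchs, S. Tabachnikov,
{\it Mathematical Omnibus: Thirty Lectures on Classic Mathematics\/},
AMS (2007)
\vskip 6pt\noindent
[{\bf HN}] P. Hartman, L. Nirenberg,
{\it On spherical image maps whose Jacobians do not change sign\/},
Amer. J. Math. {\bf 81} (1959) pp 901--920
\vskip 6pt\noindent
[{\bf HW}] B. Halpern, C. Weaver,
{\it Inverting a cylinder through isometric immersions and isometric
embeddings\/}, Trans. Amer. Math. Soc. {\bf 230} (1977) pp 41--70
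\vskip 6pt\noindent
[{\bf Ma}] W. S. Massey,
{\it Surfaces of Gaussian curvature zero in Euclidean $3$-space\/},
Tohoku Math. J. (2) {\bf 14} (1962) pp 73--79
\vskip 6pt\noindent
[{\bf Sa}] M. Sadowsky,
{\it Ein elementarer Beweis f\"ur die Existenz eines abwickelbaren
M\"obiusschen Bandes und die Zur\"uckf\"uhrung des geometrischen Problems
auf ein Variationsproblem\/},
Sitzungsber. Preuss. Akad. Wiss. {\bf 22} (1930) pp 412--415
\vskip 6pt\noindent
[{\bf S1}] R. E. Schwartz, {\it The optimal paper Moebius band\/},
Ann. of Math. (2) {\bf 201} (2025) pp 291--305, arXiv:2308.12641
\vskip 6pt\noindent
[{\bf S2}] R. E. Schwartz,
{\it The Optimal Paper Moebius Band: A More Elementary Account\/},
notes on the author's web page (2024)
\vskip 6pt\noindent
[{\bf S3}] R. E. Schwartz, {\it On Nearly Optimal Paper Moebius Bands\/},
arXiv:2412.00572 (2024)
\vskip 6pt\noindent
[{\bf S4}] R. E. Schwartz, {\it Existence of Bends on Paper Moebius Bands\/},
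notes on the author's web page (2025)
\vskip 6pt\noindent
[{\bf W}] W. Wunderlich, {\it \"Uber ein abwickelbares M\"obiusband\/},
Monatsh. Math. {\bf 66} (1962) pp 276--289

\end{document}
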